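\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Bounded and almost periodic solutions for the focusing Ablowitz-Ladik hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The focusing finite genus solutions of the Ablowitz-Ladik hierarchy (ALH) stay bounded under all its flows. We find all solutions with this property, without any spectral, decay or periodicity assumption. They are in one-to-one correspondence with suitably normalized traceless matrices $M(\xi)$, holomorphic and bounded in the unit disc, and their exact amplitude is $\sinh\kappa$, where $e^{-2\kappa}=-\det M(0)$. Such a solution is uniformly recurrent if and only if it is almost periodic, and this happens exactly when $-\det M$ is a Blaschke product with simple zeros. Finite products give finite genus solutions. Infinite products give tori of infinite genus on which all flows are linear.
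\end{abstract}

\section{Introduction.}

The quasiperiodic solutions of the Ablowitz-Ladik equations \cite{AL} are by now well understood. Miller, Ercolani, Krichever and Levermore \cite{MEKL} constructed them for the discrete nonlinear Schr\"odinger equation. Vekslerchik \cite{V} derived $\theta$-functional solutions for all equations of the ALH at once from Fay's identity. Gesztesy, Holden, Michor and Teschl \cite{GHMT1,GHMT2} gave a systematic account of the complex algebro-geometric solutions and of their initial value problem. These works start from a compact curve, or from a stationary equation which produces one. They do not say which other solutions behave equally well under the whole hierarchy.

Two further lines of work bear on this question. The first concerns infinite genus. For self-adjoint Lax operators there is the theory of Sodin and Yuditskii \cite{SY}, and almost periodicity in time is known under spectral hypotheses for the Toda lattice \cite{BDLV} and for the defocusing nonlinear Schr\"odinger (NLS) equation and hierarchy \cite{FLLZ,Z}. For the focusing NLS equation with periodic data see \cite{KT}. The second line concerns amplitudes. Their maxima are known for finite genus solutions of the focusing NLS and modified KdV equations \cite{BT,W}. For the focusing Ablowitz-Ladik lattice they were recently found for multisoliton solutions \cite{AK,JG}.

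In this paper we consider the focusing ALH and do not assume that a spectral curve exists. We show that boundedness under all flows produces one, $w^2=B(\xi)$, where $B$ is a bounded holomorphic function in the unit disc. This gives a complete list of the bounded solutions together with their exact amplitudes (theorem \ref{T1}). We then determine all almost periodic solutions (theorem \ref{T2}). The focusing solutions of \cite{V} correspond to finite Blaschke products $B$.

Section \ref{S2} brings the hierarchy to a Lax form. Section \ref{S3} introduces the main tool, Lax matrices holomorphic in the disc. The bounded solutions are found in section \ref{S4} and the almost periodic ones in section \ref{S5}.

\section{Focusing Ablowitz-Ladik hierarchy.}\label{S2}

We use the variables of \cite{V} under the focusing reduction:
\begin{equation}
r_n=-\bar q_n,\qquad p_n=1-q_nr_n=1+|q_n|^2,
\end{equation}
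and $\bar z_j$ is the complex conjugate of $z_j$. Only finitely many of the times $z=(z_1,z_2,\dots)$ are nonzero. A \emph{solution} is a function $q_n(z)$, $n\in\mathbb Z$, which is smooth in each finite set of times and satisfies all equations of the hierarchy. It is \emph{bounded} if $\sup_{n,z}|q_n(z)|<\infty$.

For a Laurent series $X$ in $\xi$, the coefficient of $\xi^k$ is $[X]_k$, and $X_+$, $X_-$ are the parts with $k>0$ and $k<0$. We put $X^*=\sum[X]_k^*\xi^{-k}$, which is the adjoint on the unit circle. The mean over this circle is $\av{\,\cdot\,}$. Matrices carry the operator norm, $E_{ij}$ are the matrix units, and $\sigma_3=E_{11}-E_{22}$. Standard facts on the Hardy spaces $H^2$, $H^\infty$ of the disc can be found in \cite{G}.

After a diagonal gauge transformation and the substitution $\xi=\lambda^2$, the matrix of the Ablowitz-Ladik scattering problem is proportional to
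\begin{equation}
L_n=\mat{\xi}{0}{0}{1}C_n,\qquad C_n=\frac1{\sqrt{p_n}}\mat{1}{r_n}{q_n}{1},
\end{equation}
which is unitary for $|\xi|=1$. The recursions
\begin{equation}\label{uv}
u_n=\frac{\xi u_{n+1}-q_n}{1-\xi r_nu_{n+1}},\qquad
v_{n+1}=\xi\,\frac{v_n+r_n}{1+q_nv_n}
\end{equation}
have unique solutions in formal power series. They say that $L_n$ maps the lines spanned by $(1,u_n)^T$ and $(v_n,1)^T$ to the corresponding lines at $n+1$. The matrix resolvent (cf.\ \cite{CY})
\begin{equation}
N_n=\frac1{1-u_nv_n}\mat{1+u_nv_n}{-2v_n}{2u_n}{-1-u_nv_n}
\end{equation}
acts on these lines as $1$ and $-1$, so $N_{n+1}L_n=L_nN_n$. The series $N=N_0$ satisfies
\begin{equation}\label{N}
N^2=1,\qquad N(0)=\mat{1}{0}{-2q_0}{-1}.
\end{equation}
Let $\mathcal N$ be the set of all power series of this form, with coefficientwise convergence. Since $q_n=-u_n(0)$, $r_n=[v_{n+1}]_1$ and $p_n\ne0$, equations (\ref{uv}) can be solved successively for $u_{n+1}$ and $v_n$. Hence $(q_n)\mapsto N$ is a bijection of $\mathbb C^{\mathbb Z}$ onto $\mathcal N$. In both directions each coordinate is a smooth function of finitely many coordinates.

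The hierarchy consists of the equations
\begin{equation}\label{ALH}
\sum_{j\ge1}\xi^j\frac{\partial q_n}{\partial z_j}=i\,\frac{u_n+q_n}{1-u_nv_n},\qquad
\sum_{j\ge1}\xi^j\frac{\partial r_n}{\partial z_j}=i\,\frac{v_n(1+r_nu_n)}{1-u_nv_n}
\end{equation}
and their complex conjugates. These are the usual homogeneous flows, normalized as in \cite{V}. The first ones are $\partial q_n/\partial z_1=-ip_nq_{n+1}$ and $\partial q_n/\partial\bar z_1=-ip_nq_{n-1}$.

To obtain their Lax form, let $\mathfrak b$ be the space of traceless power series whose constant term is lower triangular with real diagonal. Every traceless Laurent series with finite $X_-$ splits uniquely as $X=V(X)+W(X)$, where $V(X)=-V(X)^*$ is a Laurent polynomial and $W(X)\in\mathfrak b$:
\begin{equation}
V(X)=X_--(X_-)^*+\mat{i\im\alpha}{\beta}{-\bar\beta}{-i\im\alpha},\qquad
[X]_0=\mat{\alpha}{\beta}{\gamma}{-\alpha}.
\end{equation}
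For a scalar series $\varphi$ consider the equation on $\mathcal N$
\begin{equation}\label{Lax}
\dot N=[N,V(\varphi N)]=[W(\varphi N),N].
\end{equation}
With $X=\varphi N$, its constant term reads
\begin{equation}\label{qdot}
\dot q_0=-\gamma-\bar\beta-2q_0\re\alpha .
\end{equation}
Equation (\ref{Lax}) commutes with the shift of $n$. Indeed, $\dot N_1=[N_1,V']$ with $V'=(L_0V-\dot L_0)L_0^{-1}=-V'^*$. The difference $\varphi N_1-V'$ is the conjugate by ${\rm diag}(\xi,1)$ of the traceless series $(C_0W+\dot C_0)C_0^{-1}$. By (\ref{qdot}), the second row of this series at $\xi=0$ is $(0,\,-\re\alpha-\dot p_0/2p_0)$. Thus $\varphi N_1-V'\in\mathfrak b$, that is, $V'=V(\varphi N_1)$.

It follows that (\ref{Lax}) is equivalent to (\ref{qdot}) holding at every site. For
\begin{equation}
\varphi_z=-\frac i2\sum_{j\ge1}z_j\xi^{-j}
\end{equation}
this is the flow (\ref{ALH}) in the direction $z$. A constant $\varphi=c$ gives the phase rotation $\dot q_n=2i(\im c)q_n$, and positive powers of $\xi$ act trivially.

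Each flow is polynomial and of finite range. By Gronwall's inequality in $\ell^\infty$, a bounded solution is therefore determined by its data $N$ at $z=0$. Each of its derivatives is bounded, so pointwise limits of its translates in $(n,z)$ are again solutions. They form its \emph{hull}, which we regard as a compact subset of $\mathcal N$.

\section{Lax matrices in the unit disc.}\label{S3}

A \emph{Lax matrix} for $N\in\mathcal N$ is a matrix $M\in H^\infty$ whose Taylor series is $wN$, where $w$ is a scalar series with $w(0)>0$. Then
\begin{equation}\label{norm0}
M^2=B\cdot1,\quad B=w^2=-\det M,\qquad
\|M(0)\|=w(0)\,e^{\operatorname{arsinh}|q_0|}.
\end{equation}
The last equality holds because the singular values $s^{\pm1}$ of $N(0)$ satisfy $s^2+s^{-2}=2+4|q_0|^2$.

\paragraph{The flows.}
The matrix $L_0ML_0^{-1}$ has no pole at $0$, since its expansion is $wN_1$. So it is a Lax matrix for $N_1$. The inverse shift is treated in the same way.

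For a Laurent polynomial $f$, the equation $\dot M=[W(fM),M]$ is a smooth differential equation in the traceless part of $H^\infty$. Solve $\dot U=UV(fM)$ and $\dot G=W(fM)G$ with unit initial values. Then the solution with initial value $M$ is $U^{-1}MU=GMG^{-1}$, and $UG=e^{tfM}$. As $U$ is unitary on the circle, the norm is conserved and the solution is global. At $t=1$ we get a map $\Phi_f$:
\begin{equation}\label{fact}
e^{fM}=UG,\qquad \Phi_f(M)=U^{-1}MU=GMG^{-1}.
\end{equation}
Here $G^{\pm1}\in H^\infty$, $\det G=1$, and $G(0)$ is lower triangular with positive diagonal. In particular $\Phi_f(M)$ is a Lax matrix with the same $w$.

The factorization is unique, because a matrix which belongs to $H^\infty$ together with its inverse and is unitary on the circle is constant. If $e^{gM}=U_1G_1$ and $e^{f\Phi_g(M)}=U_2G_2$, then $e^{(f+g)M}=U_1U_2G_2G_1$. Hence $\Phi_f\Phi_g=\Phi_{f+g}$.

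Let $f_z$ be the part of $\varphi_z/w$ with nonpositive powers, so that $f_zw=\varphi_z+O(\xi)$. By section \ref{S2}, the series $\Phi_{f_z}(M)/w$ define a solution of the ALH. By (\ref{norm0}) it is bounded:
\begin{equation}\label{upper}
w(0)\,e^{\operatorname{arsinh}|q_n(z)|}\le\|M\|_\infty .
\end{equation}
A general $\Phi_f$ is a translation in $z$ followed by a phase rotation, and the rotation is absent if $[fw]_0=0$.

\paragraph{Normalization.}
We call a Lax matrix \emph{normalized} if $0<\|M(\xi)\|\le1$ in the disc and
\begin{equation}\label{nrm}
\lim_{\rho\to1}\av{\log\|M(\rho\,\cdot)\|}=0 .
\end{equation}
Then $\|M\|=1$ almost everywhere on the circle, by Fatou's lemma.

Any Lax matrix can be normalized. First divide it by the Blaschke product of the common zeros of its entries. Then divide by $e^{k+i\tilde k}$, where $k$ is the least harmonic majorant of the logarithm of the norm and $\tilde k$ is its conjugate. Both factors are taken positive at $0$.

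If $M$ is normalized and $M'$ is a Lax matrix for the same $N$ with $\|M'\|_\infty\le1$, then
\begin{equation}\label{div}
M'=hM,\qquad h\in H^\infty,\quad |h|\le1 .
\end{equation}
Indeed, $h$ is holomorphic because $M$ has no zeros. Also $\log^+|h|\le-\log\|M\|$, so the circular means of the subharmonic function $\log^+|h|$ tend to $0$. In particular the normalized Lax matrix is unique.

\section{Bounded solutions.}\label{S4}

We first show that (\ref{upper}) is exact for the normalized matrix.

\begin{lemma}\label{L1}
If $M$ is normalized, then $\sup_f\|\Phi_f(M)(0)\|=1$, where $f$ runs over the Laurent polynomials.
\end{lemma}

\begin{proof}
Denote the supremum by $s$. Clearly $s\le1$. For a column $F\in H^\infty$ put $D_F=\det(MF,F)$, and suppose that $D_F(0)\neq0$. Since $\det G=1$, we have $D_F=\det(\Phi_f(M)GF,GF)$. Therefore
\[
|D_F(0)|\le s\,|G(0)F(0)|^2\le s\exp\av{\log|GF|^2}=s\exp\av{\log|e^{fM}F|^2}.
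\]
By Fej\'er approximation and dominated convergence, the inequality between the first and last terms holds for all $f\in L^\infty$.

At almost every point of the circle $\|M\|=1$, $B\ne0$ and $D_F\ne0$. A traceless $2\times2$ matrix has zero diagonal in some orthonormal basis. So at such a point $M$ is unitarily equivalent to
\begin{equation}\label{MB}
M_B=\mat{0}{1}{B}{0}.
\end{equation}
Let $e_2$ be the second vector of this basis. Neither $F$ nor $e_2$ is an eigenvector of $M$. Hence there is $c\in\mathbb C$ with $e^{cM}F=\mu e_2$, and the invariance of $D_F$ under $e^{cM}$ gives $|\mu|^2=|D_F|$. As $|D_F|\le|e^{cM}F|^2$ for all $c$, we obtain $\inf_c|e^{cM}F|^2=|D_F|$.

Take a dense sequence $c_1=0,c_2,\dots$, and let $f$ choose at each point the best of $c_1,\dots,c_k$. Letting $k\to\infty$, we get by monotone convergence
\begin{equation}\label{inner}
s\ge|D_F(0)|\exp\av{-\log|D_F|}=|I_F(0)|,
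\end{equation}
where $I_F$ is the inner factor of $D_F$. It remains to make $|I_F(0)|$ close to $1$.

Let $F$ first be a constant vector, uniformly distributed on the unit sphere. For a traceless $A\ne0$, write the quadratic form $\det(AF,F)$ as a product $l_1(F)l_2(F)$ of linear forms. The expectation of $\log|\det(AF,F)|$ is $\log(|l_1||l_2|)$ plus a constant. Thus it equals $\log\|A\|+\eta(A)$, where $\eta$ is continuous and homogeneous of degree zero, hence bounded. The mass of the singular factor of $D_F$ is
\[
\av{\log|D_F|}-\lim_{\rho\to1}\av{\log|D_F(\rho\,\cdot)|}\ge0 .
\]
The limit is monotone. So the expectation of this mass is zero, by (\ref{nrm}) and dominated convergence for $\eta(M)$. Moreover, $M$ vanishes nowhere, so almost surely $D_F\neq0$ at $0$ and at the countably many zeros of $B$. We fix $F$ for which $I_F$ is a Blaschke product vanishing at none of these points.

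Now we move the zeros of $D_F$. Suppose that $F\in H^\infty$, $D_F(\xi_0)=0$ and $B(\xi_0)\ne0$. Join $\xi_0$ to a point $\xi_1$, as close to the circle as we wish, by a segment free of zeros of $B$. Near the segment choose the branch $\omega$ of $\sqrt B$ for which $MF=-\omega F$ at $\xi_0$. Off the segment put
\[
\mu(\xi)=\frac{\xi-\xi_1}{\xi-\xi_0},\qquad
g(\xi)=\frac12\int_{\xi_0}^{\xi_1}\frac{dx}{\omega(x)(x-\xi)},\qquad
F'=\mu^{1/2}e^{gM}F .
\]
Near the segment $g=(\log\mu)/2\omega+g_1$ with $g_1$ holomorphic, so that
\[
F'=e^{g_1M}(\mu\Pi_++\Pi_-)F,\qquad \Pi_\pm=\tfrac12(1\pm M/\omega).
\]
Since $\Pi_+F$ vanishes at $\xi_0$, we have $F'\in H^\infty$. Also $D_{F'}=\mu D_F$, so $I_{F'}$ is $I_F$ with the zero $\xi_0$ replaced by $\xi_1$. The product of the moduli of the zeros converges. Hence finitely many such moves bring $|I_F(0)|$ arbitrarily close to $1$.
\end{proof}

The next lemma extracts a Lax matrix from boundedness alone. Write
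\[
\widehat N=N/N_{11}=\mat{1}{x}{y}{-1},\qquad x(0)=0,
\]
where $N_{11}$ is the upper left entry of $N$. The coefficients of $x$ and $y$ up to order $m$ are free coordinates for $N$ modulo $\xi^{m+1}$. We denote them by $\pi_m(N)\in\mathbb C^{2m+1}$.

\begin{lemma}\label{L2}
Let $\mathcal H$ be the union of the hull of a bounded solution and all its phase rotations. Let $\Gamma$ be a smooth real function of $\pi_m$ whose maximum on $\mathcal H$ is attained at $N$. If $d\Gamma\ne0$ at $N$, then $N$ has a Lax matrix.
\end{lemma}

\begin{proof}
The real linear functional $\ell(X)=d\Gamma([W(X),N])$ depends only on the $[X]_k$ with $|k|\le m$. It vanishes on Laurent polynomials with $X^*=-X$. Hence
\[
\ell(X)=\re\,[\tr RX]_0
\]
for a traceless Laurent polynomial $R=R^*$. Every tangent vector $T$ to $\mathcal N$ at $N$ anticommutes with $N$ and has $T(0)\in\mathbb CE_{21}$. So $T=[\frac12TN,N]$ with $\frac12TN\in\mathfrak b$, and $d\Gamma\ne0$ gives $R\ne0$.

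We have $\ell(c\xi^kN)=0$ for all $c\in\mathbb C$ and $k\in\mathbb Z$. For $k>0$, and for $k=0$ with real $c$, the commutator in the definition of $\ell$ vanishes. In the other cases it is the velocity of a flow preserving $\mathcal H$. Thus
\begin{equation}\label{RN}
\tr RN=0 .
\end{equation}

We turn to the second derivative. Let $\mathcal P$ be the space of polynomials in $\xi^{-1}$ without constant term. Let $\mathcal P'$ consist of those $\varphi\in\mathcal P$ for which $X=\varphi N$ has $[X]_k=0$ for $|k|\le m$. This is a complex subspace of finite codimension. For $\varphi\in\mathcal P'$ the initial velocity of (\ref{Lax}) is $O(\xi^{m+1})$. Hence at $t=0$ we have $\ddot\Gamma=\ell(\dot X)\le0$, where
\[
\dot X=[X,V(X)]=[X_+,X_-]-[X_+,(X_-)^*]-[X_-,(X_-)^*].
\]
The middle term is $O(\xi^{2m+2})$ and does not contribute. Under $\varphi\to i\varphi$ the first term changes sign and the last does not. Adding the two inequalities, we get
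\begin{equation}\label{pos}
\mathcal Q\bigl((\varphi N)_-\bigr)\ge0\quad(\varphi\in\mathcal P'),\qquad
\mathcal Q(Z):=\av{\tr R[Z,Z^*]} .
\end{equation}
Let $H^2_-$ be the space of traceless $L^2$ matrices with only negative Fourier modes, and let $\mathcal Y$ be the closure in it of $\{(\varphi N)_-:\varphi\in\mathcal P\}$. The form $\mathcal Q$ is continuous in $L^2$. By (\ref{pos}), it is nonnegative on a subspace of finite codimension in $\mathcal Y$.

The continuous functionals on $H^2_-$ are $Z\mapsto\av{\xi\tr AZ}$ with traceless $A\in H^2$. Such a functional annihilates $\mathcal Y$ exactly when $\tr AN=0$. We claim that $[R,A]\ne0$ for one of these $A$.

Otherwise each of them is proportional to $R$ at almost every point of the circle. Then $\mathcal Y$ contains every $Z\in H^2_-$ with $\tr RZ=0$. Choose a point of the circle and an orthonormal basis in which $R=\rho\sigma_3$ at that point, with $\rho>0$. In this basis put $Z_0=[R,E_{21}]$. Then $\tr RZ_0\equiv0$, while $\tr R[Z_0,Z_0^*]=-8\rho^3$ at the chosen point. Multiply $Z_0$ by a polynomial whose squared modulus is a Fej\'er kernel of high order centred there. This gives a Laurent polynomial $Z$ with $\tr RZ=0$ and $\mathcal Q(Z)<0$. For large $d$ the matrices $\xi^{-kd}Z$, $k\ge1$, lie in $\mathcal Y$ and are mutually $\mathcal Q$-orthogonal. They span a negative subspace of infinite dimension, a contradiction.

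Take $A$ as in the claim. The traceless matrices form a space of dimension three over the field of formal Laurent series, with the nondegenerate form $\tr XY$. Both $N$ and $[R,A]$ are orthogonal to the independent elements $R$ and $A$. Hence $[R,A]$ is a nonzero scalar multiple of $N$. After multiplication by a power of $\xi$ it is in $H^2$ and is nonzero at $0$. Multiplication by a suitable outer function makes it a Lax matrix.
\end{proof}

We can now formulate the main result.

\begin{theorem}\label{T1}
A sequence $(q_n)$ is the value at $z=0$ of a bounded solution of the focusing ALH if and only if it has a Lax matrix. Equivalently, the series $u_0/(1+u_0v_0)$ and $v_0/(1+u_0v_0)$ are expansions of quotients of $H^\infty$ functions. Formula (\ref{fact}) with $f=f_z$ gives a bijection between the normalized Lax matrices and the bounded solutions, and
\begin{equation}\label{amp}
\sup_{n,z}|q_n(z)|=\sinh\kappa,\qquad e^{-2\kappa}=B(0)=-\det M(0).
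\end{equation}
\end{theorem}

\begin{proof}
The equivalence of the two conditions follows from the form of $\widehat N$ by clearing denominators. Section \ref{S3} shows that a Lax matrix yields a bounded solution and has a unique normalization. Lemma \ref{L1} together with (\ref{norm0}) and (\ref{upper}) gives (\ref{amp}). It remains to find a Lax matrix for a given bounded solution.

Define $\kappa$ by $\sup|q_n(z)|=\sinh\kappa$, and let $\mathcal H$ be as in lemma \ref{L2}. Let $K_m$ be the compact convex set of Taylor polynomials of order $m$ of traceless matrices with $\|M\|_\infty\le1$. Let $\mathcal A_m\subset\mathbb C^{2m+1}$ be the compact set of all $\pi_m(N)$ such that $h\widehat N\in K_m$ modulo $\xi^{m+1}$ for some polynomial $h$ with $h(0)=e^{-\kappa}$. By Montel's theorem it suffices to prove that $\pi_m(\mathcal H)\subset\mathcal A_m$ for all $m\ge1$.

Suppose that $N'\in\mathcal H$ and $\pi_m(N')\notin\mathcal A_m$. The complex affine space $\{h\widehat N':h(0)=e^{-\kappa}\}$ misses $K_m$. So there is a complex linear functional $\Lambda$ which is constant on this space, with a value that it does not take on $K_m$. The equations
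\[
\Lambda(\xi^k\widehat N)=\Lambda(\xi^k\widehat N'),\qquad k=0,\dots,m,
\]
define an affine subspace of $\mathbb C^{2m+1}$ of dimension at least $m$. It passes through $\pi_m(N')$ and misses $\mathcal A_m$. Being connected and unbounded, it contains a boundary point of the compact set $\pi_m(\mathcal H)$.

Choose $\zeta\notin\pi_m(\mathcal H)$ close to this boundary point. Then a point $\pi_m(N)$ of $\pi_m(\mathcal H)$ nearest to $\zeta$ is still outside $\mathcal A_m$. By lemma \ref{L2} with $\Gamma=-|\pi_m-\zeta|^2$, this $N$ has a normalized Lax matrix $M$, say with $w(0)=e^{-\kappa'}$. The solution through $N$ is bounded by $\sinh\kappa$, so (\ref{amp}) gives $\kappa'\le\kappa$. But then $e^{\kappa'-\kappa}M$ shows that $\pi_m(N)\in\mathcal A_m$, a contradiction.
\end{proof}

Every $B\in H^\infty$ with $|B|\le1$ and $B(0)>0$ occurs, since a constant unitary conjugate of (\ref{MB}) is a normalized Lax matrix.

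\section{Almost periodic solutions.}\label{S5}

A bounded solution is \emph{almost periodic} if its translates in $(n,z)$ are precompact in the supremum norm. It is \emph{uniformly recurrent} if its hull is minimal, that is, if all members of the hull have the same hull. The first property implies the second, because translations are isometries. From now on $M=wN$ is normalized and $w(0)=e^{-\kappa}$.

\begin{lemma}\label{L3}
For a uniformly recurrent solution, $B$ is a Blaschke product with simple zeros.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of the matrices $wN'$ with $N'$ in the hull, and let $\mathcal X'$ be the set of their constant unitary conjugates. Both consist of contractions and are compact for locally uniform convergence. By lemma \ref{L1}, some element of $\mathcal X$ has norm $1$ at $\xi=0$. After a conjugation its value there is $M_B(0)$. By the maximum principle its upper right entry is identically $1$, and then its diagonal vanishes. Thus $M_B\in\mathcal X'$.

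\emph{The function $B$ is inner.} The quantity $\av{\tr M^*M}=\sum_k\tr[M]_k^*[M]_k$ is conserved by translations and is lower semicontinuous on $\mathcal X$. By minimality it is constant. By Dini's theorem, $[M]_k\to0$ uniformly on $\mathcal X'$ as $k\to\infty$.

Take $f=c\xi^{-k}$ with $c=1$ or $i$, and put $X=f\,\Phi_{tf}(M)$ with $M\in\mathcal X$. Then $\dot X=[X,V(X)]$. The map $V$ is bounded in $L^2$ and $\|X\|\le1$ on the circle. So $\dot X$ is bounded in $L^2$ and $\ddot X$ in $L^1$, uniformly in $k$ and $t$. Since $[X]_0\to0$ uniformly in $t$, Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ gives $[\dot X]_0\to0$. On the other hand,
\[
[\dot X]_0=\av{[X_+,X_-]}-\av{[X_-,(X_-)^*]}+O(\|[X]_0\|^2).
\]
Add these relations for $c=1$ and $c=i$ at $t=0$, and let $k\to\infty$. We get $\av{[M,M^*]}=0$ on $\mathcal X$, and hence on $\mathcal X'$. For $M_B$ this says $\av{1-|B|^2}=0$.

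\emph{A closure property.} Let $M\in\mathcal X'$ and $f\in L^\infty$. Suppose that $e^{fM}=UG$ on the circle, with $U$ unitary and $G^{\pm1}\in H^\infty$. Then $GMG^{-1}\in\mathcal X'$.

To see this we may assume $M\in\mathcal X$. Factorize $e^{f_kM}=U_kG_k$ for the Fej\'er means $f_k$. On the circle $H_k=G_kG^{-1}$ equals $U_k^{-1}e^{(f_k-f)M}U$, so $\|H_k^{\pm1}\|\le e^{|f_k-f|}$. By the Poisson formula a subsequence converges in the disc to some $H$ with $\|H^{\pm1}\|\le1$. Such an $H$ is a constant unitary matrix. Since $G_kMG_k^{-1}\in\mathcal X'$, the property follows.

\emph{Multiple zeros and singular factors.} If $B$ has either, then
\[
B=S^2C,\qquad C-c_0\in SH^\infty,
\]
with $S$ nonconstant and inner, $C$ inner, and $c_0$ a constant. For a multiple zero $a$, take its Blaschke factor as $S$, and $c_0=C(a)$. For a singular factor, take its cube root as $S$, and $c_0=0$.

For $s\in\mathbb C$ put $c=\cosh(s\sqrt C)$ and $d=\sinh(s\sqrt C)/\sqrt C$, which are entire functions of $C$. Put $\sigma=\tanh(s\sqrt{c_0})/\sqrt{c_0}$, which means $\sigma=s$ if $c_0=0$. Whenever $\sigma$ is finite, $d-\sigma c\in SH^\infty$. On the circle consider
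\[
e^{s\bar SM_B}=\mat{c}{\bar Sd}{SCd}{c},\qquad
U=\frac1{\sqrt{1+|\sigma|^2}}\mat{1}{\sigma\bar S}{-\bar\sigma S}{1}.
\]
The matrix $U$ is unitary, and $U^{-1}e^{s\bar SM_B}$ lies in $H^\infty$ and has determinant $1$. Hence $\mathcal X'$ contains
\[
U^{-1}M_BU=\frac1{1+|\sigma|^2}
\mat{-S(\bar\sigma+\sigma C)}{1-\sigma^2C}{S^2(C-\bar\sigma^2)}{S(\bar\sigma+\sigma C)} .
\]
If $c_0\ne0$, let $s\sqrt{c_0}\to+\infty$, so that $\sigma^2\to1/c_0$. If $c_0=0$, let $s\to+\infty$. In both cases the limit is divisible by $S$. So $\mathcal X$ contains an element divisible by $S$, and all its translates have norm at most $|S(0)|<1$ at $\xi=0$. This contradicts minimality, since $M_B\in\mathcal X'$.
\end{proof}

Conversely, let $a_j$, $j\in J$, be any nonempty finite or infinite family of distinct points with $0<|a_j|<1$ and $\sum(1-|a_j|)<\infty$. Let $B$ be their Blaschke product, with $B(0)=\prod|a_j|=e^{-2\kappa}$. Let $\mathcal M_B$ be the set of Lax matrices with $\|M\|_\infty\le1$ and $-\det M=B$. They are all normalized: they have no zeros because the zeros of $B$ are simple, and $\|M\|^2\ge|B|$.

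Consider the surface
\[
\mathcal R=\{P=(\xi,w):\ |\xi|<1,\ w^2=B(\xi)\}
\]
with the involution $P'=(\xi,-w)$ and the points $O_\pm=(0,\pm e^{-\kappa})$. Join $0$ to the $a_j$ by arcs which meet only at $0$ and along which $|\xi|$ increases. Spirals $\arg\xi-\epsilon|\xi|={\rm const}$ with a generic $\epsilon$ will do. Their lifts are paths $\gamma_j$ from $O_+$ to $O_-$. For large $\rho<1$, the part of $\mathcal R$ over $|\xi|<\rho$ retracts onto the union of the $\gamma_j$ with $|a_j|<\rho$. So the $\gamma_j$ are a basis of the relative homology of $(\mathcal R,\{O_\pm\})$.

We use two standard facts.
\begin{itemize}
\item[(A)] If $g$ is holomorphic in the disc and $|gw|\le c$, then $|g|\le c$. Indeed, the bounded function $g^2B$ can be divided by $B$ without changing its norm.
\item[(B)] A bounded continuous subharmonic function on $\mathcal R$ is at most $1$ if its upper limits on both sheets over almost every radius are at most $1$. Indeed, the larger of its two values is subharmonic in the disc.
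\end{itemize}

A \emph{frame} is a multivalued holomorphic column $\psi$ on $\mathcal R$, with unimodular scalar multipliers along loops, such that
\begin{equation}\label{frame}
|\psi|\le1,\qquad |\det\Psi|=|w|,\qquad \psi_1(O_-)=0,
\end{equation}
where $\Psi=(\psi(P),\psi(P'))$. We fix its phase at $O_+$ by $\psi_1(O_+)>0$. Let $\chi_j$ be the value of $\psi_2/|\psi_2|$ at $O_-$ after continuation along $\gamma_j$. The multiplier along $\gamma_j-\gamma_k$ is then $\chi_j/\chi_k$. We give the torus $\mathbb T^J$ of all $\chi=(\chi_j)$ the product topology.

\begin{lemma}\label{L4}
Each $\chi\in\mathbb T^J$ belongs to exactly one frame. The relation $M\psi=w\psi$ defines a homeomorphism of $\mathbb T^J$ onto $\mathcal M_B$.
\end{lemma}

\begin{proof}
By (\ref{frame}), $\|\Psi\|\le\sqrt2$ and $\|\Psi^{-1}\|\le\sqrt2/|w|$. The eigenvalues of $\Psi^*\Psi$ have sum at most $2$ and product $|B|$, so they tend to $1$ along almost every radius.

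The matrix $M=w\Psi\sigma_3\Psi^{-1}$ is a single-valued function of $\xi$. It is bounded, so it is holomorphic at the $a_j$, and its radial limits are unitary. Thus $M\in\mathcal M_B$.

If two frames have the same $\chi$, then $Y=\widetilde\Psi\Psi^{-1}$ is a single-valued function of $\xi$ with $\|Y^{\pm1}\|\le2/|w|$. It is therefore holomorphic. By (A) it is bounded together with its inverse, and it is unitary on the circle. Hence it is a constant. The conditions at $O_\pm$ force $Y=1$.

Now let $M\in\mathcal M_B$. The matrix $\frac12(M+w)$ has rank one everywhere on $\mathcal R$. Holomorphic line bundles on open Riemann surfaces are trivial \cite{F}, so it is a product $\psi^0\phi^0$ of a column and a row without zeros. We have $\log|\psi^0|\le-\log|\phi^0|$, and the right side is superharmonic. So the least harmonic majorant $k$ of the left side lies between them. Put $\psi=e^{-k-i\tilde k}\psi^0$ and $\phi=e^{k+i\tilde k}\phi^0$. Then
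\[
|\psi|,|\phi|\le1,\qquad \phi(P)\psi(P)=w,\qquad\phi(P)\psi(P')=0 .
\]
The determinants formed from the two values of $\psi$ and from those of $\phi$ both vanish at the branch points. Their moduli are at most $1$ and have product $|w|^2$. So these moduli are $|gw|$ and $|w/g|$, with $g$ holomorphic and nonzero in the disc. By (A), $|g|=1$. Thus $\psi$ is a frame for $M$, once its phase is fixed.

This frame is unique. For a second one, $k=\log(|\widetilde\psi|/|\psi|)$ is harmonic and odd under the involution. Since frames satisfy $|w|\le|\psi|\le1$, we have $|k|\le-\log|w|$. So $|k|$ is subharmonic in the disc with circular means tending to $0$, and $k=0$.

It remains to construct a frame with given $\chi$. Let $J$ be finite. The surface then extends over a slightly larger disc. There, again by \cite{F}, we choose a multivalued function $e$ without zeros and with the required multipliers. Put $\psi^0=e\,(1,w)^T$. A continuous positive definite matrix on the circle equals $G^*G$ with $G^{\pm1}\in H^\infty$ \cite{WM}. Apply this to $(\Psi^0\Psi^{0*})^{-1}$ and put $\psi=G\psi^0$. Then $\Psi$ is unitary on the circle, so $|\psi|\le1$ by (B). The bounded harmonic function $\log|\det\Psi/w|$ has zero boundary values and vanishes. A constant unitary factor now gives the conditions at $O_\pm$ and one of the $\chi_j$. The multipliers give the others.

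Let $J=\{0,1,\dots\}$. Take frames $\psi^{(g)}$ for the partial products $B_g$ with zeros $a_0,\dots,a_g$, and let their phases converge coordinatewise to $\chi$. Over any smaller disc, and for large $g$, multiplication of the second coordinate by $\sqrt{B/B_g}\to1$ identifies their surfaces with $\mathcal R$. By Montel's theorem a subsequence converges on the universal covering, and the limit satisfies (\ref{frame}). Since $|\psi_1(O_+)\psi_2(O_-)|=e^{-\kappa}\ne0$, its phases are $\chi$. By uniqueness the whole sequence converges.

The same compactness argument with a fixed $B$ shows that $\psi$, and hence $M$, depends continuously on $\chi$. The torus is compact, so this bijection is a homeomorphism.
\end{proof}

Since $\psi(O_+)$ is proportional to $(1,-q_0)^T$, we obtain a continuous function on $\mathbb T^J$,
\begin{equation}
q_0=Q(\chi)=-\psi_2(O_+)/\psi_1(O_+).
\end{equation}
It remains to find the motion of $\chi$.

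\paragraph{The shift.}
Let $b$ be the multivalued holomorphic function such that $-\log|b|$ is the Green function of $\mathcal R$ with pole $O_+$, and $b/\xi>0$ at $O_+$. The Green function is the least positive superharmonic function with this pole. Hence $|\xi|\le|b|$. Likewise $|L_0\psi|\le|b|$, because $L_0\psi$ vanishes at $O_+$. The function $\log|b(P)b(P')/\xi|$ is harmonic in the disc and lies between $\pm\log|\xi|$, so it is zero.

Thus $L_0\psi/b$ is the frame of $L_0ML_0^{-1}$. Its first component is positive at $O_+$, and its second component at $O_-$ is $\psi_2/(b\sqrt{p_0})$. So the shift multiplies $\chi_j$ by $e^{i\vartheta_j}$, where
\begin{equation}
\vartheta_j=-\arg b(O_-),\qquad b\ \text{continued along}\ \gamma_j .
\end{equation}

\paragraph{The times.}
For a Laurent polynomial $f$ there is a bounded harmonic function $h_f$ on $\mathcal R$ with $h_f-\re(fw)\to0$ as $|\xi|\to1$. To construct it, solve the Dirichlet problem with data $\re(fw)$ over $|\xi|<\rho$. The solutions are uniformly bounded as $\rho\to1$. By the maximum principle they differ from $\re(fw)$ by $O(\log(\rho/|\xi|))$ over $\frac12<|\xi|<\rho$, so any limit of them will do. The maximum principle also shows that $h_f$ is unique. Hence it is odd under the involution and real linear in $f$, and $|h_f|\le\max_{|\xi|=1}|f|$.

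With $G$ from (\ref{fact}), consider $e^{-h_f-i\tilde h_f}G\psi$, where $\tilde h_f(O_+)=0$. We have $G\psi=e^{fw}(Ge^{-fM})\psi$, and $Ge^{-fM}$ has unitary radial limits. So this column has norm at most $1$ by (B). The determinant condition holds because $\det G=1$ and $h_f$ is odd. Since $G(0)$ is lower triangular with positive diagonal, the column is the frame of $\Phi_f(M)$, and $\chi_j$ is multiplied by $e^{i\nu_j(f)}$, where
\begin{equation}
\nu_j(f)=-\int_{\gamma_j}d\tilde h_f .
\end{equation}
Neither $\vartheta_j$ nor $\nu_j$ depends on $\chi$. This leads to the second result.

\begin{theorem}\label{T2}
{\rm(a)} For a nonzero bounded solution of the focusing ALH the following are equivalent: it is uniformly recurrent; it is almost periodic; $B$ is a Blaschke product with simple zeros.

{\rm(b)} Let $a_j$, $j\in J\ne\emptyset$, be any distinct points with $0<|a_j|<1$ and $\sum(1-|a_j|)<\infty$. The solutions whose $B$ is the Blaschke product of the $a_j$ are parametrized bijectively by $\chi\in\mathbb T^J$:
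\begin{equation}\label{sol}
q_n(z)=Q\Bigl(\bigl(\chi_j\,e^{in\vartheta_j+i\nu_j(f_z)}\bigr)_{j\in J}\Bigr).
\end{equation}
The hull of each of them is the whole torus, and
\begin{equation}\label{amp2}
\sup_{n,z}|q_n(z)|=\sinh\Bigl(\frac12\sum_{j\in J}\log\frac1{|a_j|}\Bigr).
\end{equation}
For infinite $J$, the functions $Q_g(\chi_0,\dots,\chi_g)$ built from $a_0,\dots,a_g$ converge to $Q$ uniformly on $\mathbb T^J$.

{\rm(c)} The hull of any bounded solution contains exactly one minimal set. It is the torus built from the zeros of $B$ of odd order, or the zero solution if there are none.
\end{theorem}

\begin{proof}
Formula (\ref{sol}) has just been derived. It presents $q_n(z)$ as a continuous function on a compact group composed with a homomorphism, so $q_n(z)$ is almost periodic. With lemma \ref{L3} this proves (a). Formula (\ref{amp2}) is (\ref{amp}). The proof of lemma \ref{L4} gives $Q_g(\chi^{(g)})\to Q(\chi)$ whenever $\chi^{(g)}\to\chi$, and on a compact metric space this is uniform convergence.

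The hulls in $\mathcal M_B$ are the cosets of a closed subgroup of $\mathbb T^J$. This subgroup contains the phase rotations. Indeed, $w$ has a branch point in the disc, so $|[w]_k|\to\infty$ along a subsequence. For a constant $c$, the polynomials $f^{(k)}=c(1-w(0)\xi^{-k}/[w]_k)$ satisfy $[f^{(k)}w]_0=0$, so they generate pure translations in $z$. They tend to $c$ uniformly on the circle, and hence $\nu_j(f^{(k)})\to\nu_j(c)$.

As in the first paragraph of the proof of lemma \ref{L3}, each hull contains a unitary conjugate of $M_B$. By (\ref{N}), any two such conjugates in $\mathcal M_B$ differ by a diagonal conjugation, which is a phase rotation. So all the cosets coincide, and (b) is proved.

For (c), a minimal subset exists by compactness. Take $N'$ in it, with normalized matrix $M'$, and put $B'=-\det M'$. The matrix $wN'$ is a limit of contractions, so (\ref{div}) gives $B=h^2B'$ with $h\in H^\infty$. By lemma \ref{L3}, $B'$ is the Blaschke product of the zeros of $B$ of odd order. If $B'=1$, the minimal set is zero by (\ref{amp}). Otherwise it is the torus of part (b).
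\end{proof}

\section{Discussion.}

Let us first locate the finite genus solutions. If $J=\{0,\dots,g\}$, then $M=BM^*$ on the circle. So $P_n=wN_n\prod_j(1-\bar a_j\xi)$ is a polynomial of degree at most $g+1$. It satisfies the stationary zero-curvature equation $P_{n+1}L_n=L_nP_n$, with the curve
\begin{equation}
s^2=\prod_{j=0}^g(\xi-a_j)(1-\bar a_j\xi)
\end{equation}
of genus $g$. This is the setting of the $\theta$-functional formulae of \cite{MEKL,V,GHMT1}. Conversely, every traceless polynomial solution of the stationary equation is a scalar multiple of $N_n$. The reason is that its off-diagonal entries in the eigenbasis of $N_n$ change their order at $\xi=0$ by $\pm1$ at each step, and so must vanish. Thus theorem \ref{T1} covers all focusing finite genus solutions, including those on singular curves.

Theorem \ref{T2} gives the exact condition for the limit $g\to\infty$. The functions $Q_g$ converge uniformly if $\sum(1-|a_j|)<\infty$, and otherwise $\max|Q_g|\to\infty$ by (\ref{amp2}). No separation of the branch points and no Diophantine condition is needed.

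Formula (\ref{amp}) also contains the known soliton amplitudes. If $B$ is the square of a finite Blaschke product with zeros of moduli $e^{-2\alpha_j}$, it gives $\sinh(2\sum\alpha_j)$, the value found in \cite{AK,JG}. It applies equally when $B$ has outer or singular factors. Formula (\ref{amp2}) is the lattice counterpart, in any genus, of the formulae of \cite{BT,W}.

As in \cite{V}, the results pass to equations contained in the hierarchy. With $z=(t,0,\dots)$ and $z=(it,0,\dots)$, formula (\ref{sol}) gives almost periodic solutions of infinite genus for
\begin{equation}
i\dot q_n=p_n(q_{n+1}+q_{n-1}),\qquad \dot q_n=p_n(q_{n+1}-q_{n-1})
\end{equation}
respectively. The quantities $p_n$ solve the elliptic Toda lattice
\begin{equation}
\frac{\partial^2}{\partial z_1\partial\bar z_1}\log p_n=p_{n+1}-2p_n+p_{n-1}
\end{equation}
and satisfy $1\le p_n\le\cosh^2\kappa$.

Several ingredients are borrowed. Formula (\ref{fact}) is the factorization method for Lax equations \cite{RS}. The parametrization by characters follows Widom \cite{Wi} and Sodin and Yuditskii \cite{SY}. Bounded functions on branched coverings of the disc were studied in \cite{St}, and curves of rational inner matrices in \cite{AKM}. The averaging in lemma \ref{L1} is the one used for Frostman's theorem \cite{G}, and the displacement of zeros is the classical use of integrals of the third kind. The annihilator argument in lemma \ref{L2} resembles the description of noncyclic vectors of the backward shift \cite{DSS}. Wright \cite{W} analysed critical points of the amplitude on a given finite genus torus. In lemma \ref{L2} the logic is reversed, and the conditions at a maximum produce the curve.

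Finally, we note the limits of the results. They concern the focusing reduction, whose unitarity is used throughout, and do not cover the general complex solutions of \cite{V}. Also, boundedness and recurrence are required with respect to all times jointly. We do not classify solutions which have these properties under a single flow only.

\end{document}
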